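\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\t{\mathcal{T}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\z{\mathcal{Z}}
\def\cc{\mathcal{C}}
\def\rr{\mathcal{R}}
\def\ee{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\vol{\mathrm{vol}}
\def\tr{\mathrm{tr}}
\def\bn{\mathbf{n}}
\def\bh{\mathbf{h}}
\def\one{\mathbf{1}}
\def\ov{\overline}
\def\un{\underline}

\title{A short proof of the growth-fragmentation theorem\\
for Brownian motion indexed by the Brownian tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall and Riera proved that, when Brownian motion indexed by the Brownian tree is cut at a varying level, the boundary sizes of the components above that level form an explicit growth-fragmentation process. We give a shorter proof of this theorem. A monotonicity argument shows that boundary sizes exist at all levels simultaneously. Their law is then read off from a many-to-one formula, which comes from reversing a L\'evy process at a deterministic time.
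\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Le Gall and Riera \cite{LGR}. That theorem exhibits, inside Brownian motion indexed by the Brownian tree, the growth-fragmentation process which Bertoin, Curien and Kortchemski \cite{BCK} had obtained as a scaling limit for random triangulations.

Let us first describe the model. Under the Brownian snake excursion measure $\N_0$, we are given a compact real tree $\t$, coded by a Brownian excursion under It\^o's measure, with root $\rho$ and volume measure $\vol$. Its points carry labels $(V_a)_{a\in\t}$. Given $\t$, these labels form a continuous centered Gaussian process such that $V_\rho=0$ and the variance of $V_a-V_b$ is the distance from $a$ to $b$. A \emph{component at level $r$} is a connected component $\cc$ of $\{V>r\}$. Its \emph{boundary size} is
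\begin{equation}\label{def-size}
|\partial\cc|:=\lim_{\ve\to0}\ve^{-2}\,\vol(\{a\in\cc:V_a<r+\ve\}),
\end{equation}
provided that the limit exists.

We next describe the growth-fragmentation. Let $\xi$ be the L\'evy process without positive jumps such that $\E[e^{\lambda\xi(v)}]=e^{v\psi(\lambda)}$ for $\lambda\geq0$, where
\begin{equation}\label{psi}
\psi(\lambda)=\sqrt{\frac{3}{2\pi}}\Big(-\frac83\lambda+\int_{-\log2}^0\big(e^{\lambda y}-1-\lambda(e^y-1)\big)\,e^{-3y/2}(1-e^y)^{-5/2}\,\dd y\Big).
\end{equation}
The associated self-similar Markov process of index $\frac12$, started from $z>0$, is
\begin{equation}\label{def-X}
X_t=z\exp\big(\xi(\chi(z^{-1/2}t))\big),\qquad
\chi(t)=\inf\Big\{s\geq0:\int_0^s e^{\xi(v)/2}\,\dd v>t\Big\}.
\end{equation}
It is absorbed at $0$ at a finite time $H$. Think of $X$ as the mass of a particle. Each jump of size $-x$ creates a new particle, whose mass follows an independent copy of $X$ started from $x$ and which reproduces by the same rule. The growth-fragmentation driven by $X$ records, at each time, the masses of the living particles in nonincreasing order \cite{Ber2}. If there are several initial particles, their descendants evolve independently.

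\begin{theorem}[Le Gall and Riera]\label{main1}
$\N_0$ a.e., the limit \eqref{def-size} exists in $(0,\infty)$ for all components at all levels $r\geq0$, and the boundary sizes at each level $r$ can be arranged in a nonincreasing sequence $\mathbf X(r)$. Given $\mathbf X(0)$, the process $(\mathbf X(r))_{r\geq0}$ is the growth-fragmentation driven by $X$ and started from $\mathbf X(0)$.
\end{theorem}

Abraham and Le Gall \cite{ALG} constructed probability measures $\N^{*,z}_0$ which describe a single component of $\{V>0\}$ with boundary size $z$. As in \cite{LGR}, the work is done under these measures.

\begin{theorem}[Le Gall and Riera]\label{main2}
For every $z>0$, the conclusions of Theorem \ref{main1} hold under $\N^{*,z}_0$, with $\mathbf X(0)=(z,0,0,\ldots)$.
\end{theorem}

Like the original proof, ours starts from the excursion theory of \cite{ALG}, which describes how the component containing a typical point grows when the level is \emph{lowered}. No result of \cite{LGR} is used, but we keep the general plan of that paper. Namely, we re-root at a typical point, divide by the volume of its component, identify the locally largest evolution by an exponential change of measure, and iterate. The simplifications are the following.

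\begin{enumerate}
\item In \cite{LGR}, boundary sizes are obtained from a uniform approximation of the exit measure process. Its proof, in the appendix of that paper, uses stopping times, the special Markov property and fourth moments. We observe that the volume in \eqref{def-size} is squeezed between two volumes of the same kind at neighboring dyadic levels. A second moment bound then suffices.

\item In \cite{LGR}, the measure $\N^{*,z}_0$ is represented through the last visit of $z$ by the exit measure process, and this process is reversed from that random time. This requires the two-sided exit problem, a Lamperti transformation for excursion measures, and results of Chaumont and of Caballero and Chaumont on conditioned stable processes. We keep $z$ random until the last step. Then we only need to reverse a L\'evy process at a fixed time. The bias caused by the volume is removed by a second use of the re-rooting formula, and no constant is left to be determined.

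\item We do not construct the terminal point of the locally largest evolution, and we do not need to rule out splittings into equal halves beforehand. The law of this evolution shows that its size tends to $0$, and this is all that the iteration requires.
\end{enumerate}

Some other ideas should be credited. The locally largest evolution comes from \cite{BCK}. The bound in Lemma \ref{L2} is due to Le Gall \cite[proof of Proposition 34]{Disks}, and Lemma \ref{rank} follows Bertoin \cite{Ber2}; we include their short proofs. Once Theorem \ref{main2} is known, our many-to-one formula is a form of the spinal decomposition of \cite[Section 4]{BBCK}, whereas here it is proved first. Bismut-type decompositions have been combined with time reversal to find growth-fragmentations in other Brownian models, see \cite{ADS,DSP,DSPW}. We refer to \cite{BCR} for the general theory of the associated trees. The application of Theorem \ref{main2} to Brownian disks \cite[Section 9]{LGR} is not repeated here.

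The note is organized as follows. Section \ref{sec:preli} states the results that we quote and contains a computation on L\'evy processes. Boundary sizes are constructed in Section \ref{sec:size}, and the many-to-one formula is proved in Section \ref{sec:many}. Section \ref{sec:largest} treats the locally largest evolution, and Section \ref{sec:gf} completes the proofs of both theorems.

\section{Preliminaries}\label{sec:preli}

Throughout, $\bn$ denotes the measure on $(0,\infty)$ given by
$$\bn(\dd u)=c\,u^{-5/2}\,\dd u,\qquad c=\sqrt{3/(2\pi)}.$$

\subsection{Snake trajectories}\label{sec:snake}

We use the formalism of \cite[Section 2]{ALG}. A snake trajectory $\omega$ of duration $\sigma$ amounts to a continuous excursion on $[0,\sigma]$, which codes a compact real tree $\t$ rooted at $\rho$, together with continuous labels $V$ on $\t$ such that $V_\rho=0$. The canonical projection $p:[0,\sigma]\to\t$ is a loop, called the contour, and $\vol$ is the image of Lebesgue measure under $p$. Every component is open, so it has positive volume and contains a point $p(s)$ with $s$ rational. The latter fact allows us to enumerate components measurably.

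We need four operations on trajectories.
\begin{itemize}
\item The \emph{scaling} $\theta_\lambda$ multiplies labels by $\lambda^{1/2}$, distances by $\lambda$ and volumes by $\lambda^2$. It therefore multiplies boundary sizes by $\lambda$.
\item The \emph{re-rooted} trajectory $\omega^{[s]}$ is obtained by running through the contour cyclically from time $s$ and subtracting $V_{p(s)}$ from all labels.
\item The \emph{truncation} $\tr_{-h}(\omega)$, for $h>0$, removes the strict descendants of all points with label $-h$.
\item Let $\cc$ be a component at level $r$, and let $a$ lie outside its closure $\ov\cc$. Run through the contour cyclically from a visit of $a$, erase the time spent outside $\ov\cc$, and subtract $r$ from the labels. This gives the \emph{trajectory of $\cc$ seen from $a$}. Its tree is $\ov\cc$, rooted at the point nearest to $a$, and its set of points with positive label is $\cc$.
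\end{itemize}
The contour visits each connected component of $\t\setminus\ov\cc$ during a single cyclic interval of time. So the trajectory of $\cc$ does not change when $a$ moves within a connected set disjoint from $\ov\cc$.

Let $\un V_a$ be the minimum of $V$ on the segment $\llbracket\rho,a\rrbracket$. For $t>0$, set
$$\rr_t=\{a:\un V_a>-t\},\qquad \ee_t=\{a:V_a>\un V_a=-t\}.$$
Thus $\rr_t$ is the component at level $-t$ which contains the root.

\subsection{Exit measures}

We use the normalization in which the height of $\t$ exceeds $\ve$ with $\N_0$-measure $1/(2\ve)$. Under $\N_0(\dd\omega)\,\vol(\dd a)$, the labels along $\llbracket\rho,a\rrbracket$ form a Brownian path whose duration is distributed according to Lebesgue measure \cite[Chapter IV]{Zurich}. In particular $\un V_a<V_a\wedge0$ for almost every $a$. Only countably many of the open sets $\ee_s$ are nonempty, and so, $\N_0$ a.e.,
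\begin{equation}\label{vol-sum}
\vol(\rr_t)=\sum_{0<s<t}\vol(\ee_s)\qquad\hbox{for every }t>0.
\end{equation}

Let $D$ be an open interval containing $0$. The exit measure $\z^D$ is a finite measure on $\partial D$, see \cite[Chapter V]{Zurich}. Its mass at $y\in\partial D$ is the limit of $\ve^{-1}$ times the volume of those $a$ for which the labels along $\llbracket\rho,a\rrbracket$ first leave $D$ through $y$, at distance less than $\ve$ from $a$. We write $Z_t$ for the mass of $\z^{(-t,\infty)}$.

Suppose that $D$ is bounded. Let $G_D$ be the Green function of a Brownian motion $B$ killed at its exit time $\tau$ from $D$. For bounded measurable functions $f$ on $D$ and $g$ on $\partial D$, set
$$\Phi=\int\vol(\dd a)\,f(V_a)\,\one_{\{V(\llbracket\rho,a\rrbracket)\subset D\}}+\langle\z^D,g\rangle,
\qquad u(x)=G_Df(x)+\E_x[g(B_\tau)].$$
We will use the classical formula
\begin{equation}\label{second}
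\N_0(\Phi^2)=4\int_D G_D(0,y)\,u(y)^2\,\dd y.
\end{equation}
For $f,g\geq0$, this is the term of order $\lambda^2$ in Dynkin's equation $v_\lambda+2G_D(v_\lambda^2)=\lambda u$. Here $v_\lambda(x)=\N_x(1-e^{-\lambda\Phi})$, and labels start from $x$ under $\N_x$ (see \cite{Dyn} and \cite[Chapter V]{Zurich}). The general case follows by polarization.

\subsection{Excursion theory}

The following results are taken from \cite{ALG}.

\begin{enumerate}
\item[(A)] \emph{The exit measure process} \cite[Section 2.5]{ALG}. Under $\N_0$, the process $(Z_t)_{t>0}$ has a c\`adl\`ag version without negative jumps. It is Markovian, with the transition kernels of the continuous-state branching process with mechanism
$$\sqrt{8/3}\,\lambda^{3/2}=\int(e^{-\lambda u}-1+\lambda u)\,\bn(\dd u).$$
We write $\mathbf P_x$ and $\mathbf E_x$ for the law and expectation of this branching process started from $x$.

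\item[(B)] \emph{The positive excursion measure} \cite[Theorem 23, Propositions 30 and 33]{ALG}. There is a $\sigma$-finite measure $\N^*_0$ on trajectories with $\sigma>0$ and $V\geq0$, and there are probability measures $\N^{*,z}_0$, such that
$$\N^*_0=\int\bn(\dd z)\,\N^{*,z}_0,\qquad\theta_\lambda(\N^{*,z}_0)=\N^{*,\lambda z}_0.$$
Along a suitable deterministic sequence $\ve\to0$, the quantity $\ve^{-2}\vol(\{0<V<\ve\})$ converges $\N^*_0$ a.e.\ to a limit $\z^*_0$, and $\N^{*,z}_0$ is carried by $\{\z^*_0=z\}$.

\item[(C)] \emph{Re-rooting} \cite[Theorem 28]{ALG}. For every measurable $G\geq0$,
$$\N^*_0\Big(\int_0^\sigma\dd s\,G(\omega^{[s]})\Big)=2\int_0^\infty\dd h\;\N_0\big(Z_h\,G(\tr_{-h}(\omega))\big).$$

\item[(D)] \emph{Excursions above the minimum} \cite[Section 3, Proposition 36, Theorem 40]{ALG}. $\N_0$ a.e., the set $\ee_t$ is nonempty exactly when $t$ is a jump time of $Z$, and it is then a single component at level $-t$. Given $Z$, the trajectories of these components seen from $\rho$ are independent, with respective laws $\N^{*,\Delta Z_t}_0$.

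\item[(E)] \emph{Excursions above zero} \cite[Proposition 3, Theorem 4]{ALG}. Under $\N_0$, the components at level $0$ are the sets $\{V>0\}$ of trajectories $\omega_1,\omega_2,\ldots$, which can be listed in decreasing order of $z_i=\z^*_0(\omega_i)$. Given $(z_i)_{i\geq1}$, these trajectories are independent, with respective laws $\N^{*,z_i}_0$.
\end{enumerate}

On both sides of (C), the minimal label of the argument of $G$ is explicit. It is $-V_a$ on the left, where $a=p(s)$, and it is $-h$ on the right. Hence $\vol(\{V=0\})=0$, $\N^*_0$ a.e., and (C) provides the dictionary
\begin{equation}\label{dict}
V_a\ \longleftrightarrow\ h,\qquad
\hbox{component of $a$ at level }r\ \longleftrightarrow\ \rr_{h-r}\quad(0\leq r<h).
\end{equation}

\subsection{Two L\'evy processes}

For a real c\`adl\`ag function $w$ on $[0,\infty)$, define the path $\Lambda(w)$ by
$$\Lambda(w)\Big(\int_0^v e^{w(s)/2}\,\dd s\Big)=e^{w(v)},\qquad v\geq0.$$
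Let $\Lambda_v(w)$ be its restriction to $[0,\int_0^ve^{w(s)/2}\dd s]$. This restriction depends only on $w|_{[0,v]}$, and $\Lambda_v$ commutes with time reversal. Formula \eqref{def-X} says that $X=\Lambda(\log z+\xi)$ before absorption.

The branching process in (A) is also self-similar with index $\frac12$. By Lamperti's theorem \cite{Lam}, there is a L\'evy process $\eta$ started from $0$ such that
\begin{equation}\label{Lamp}
\hbox{under }\mathbf P_x,\qquad Z=\Lambda(\log x+\eta)\ \hbox{ before absorption at }0.
\end{equation}
This case is treated in \cite{KP}. To find the exponent of $\eta$, write the generator of $Z$ as
$$x\int\big(f(x+y)-f(x)-yf'(x)\big)\bn(\dd y)
=x^{-1/2}\int\big(f(x+xu)-f(x)-xuf'(x)\big)\bn(\dd u).$$
The last integral is the generator of $e^\eta$. So the L\'evy measure of $\eta$ is the image of $\bn$ under $u\mapsto\log(1+u)$, and
\begin{equation}\label{exp-eta}
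\log\E[e^{q\eta(1)}]=\int\big((1+u)^q-1-qu\big)\,\bn(\dd u),\qquad q\leq0.
\end{equation}

\begin{lemma}\label{tilt}
Let $v>0$, and let $\Omega_v$ be the event that all jumps of $\eta$ on $[0,v]$ are smaller than $\log2$. For every measurable $G\geq0$,
$$\E\big[e^{3\eta(v)}\,\one_{\Omega_v}\,G(-\eta|_{[0,v]})\big]=\E\big[G(\xi|_{[0,v]})\big].$$
Moreover, if $\Pi$ denotes the L\'evy measure of $\xi$ and $J=\int(1-e^y)^{5/2}\,\Pi(\dd y)$, then $\psi(5/2)+J<0$.
\end{lemma}

\begin{proof}
The jumps of $\eta$ of size at least $\log2$ form a compound Poisson process, independent of the rest of $\eta$. Thus \eqref{exp-eta} gives $\E[e^{q\eta(v)}\one_{\Omega_v}]=e^{v\Psi(q)}$, where
$$\Psi(q)=\int\big((1+u)^q\,\one_{\{u<1\}}-1-qu\big)\,\bn(\dd u).$$
This extends analytically to all real $q$, since a L\'evy process with bounded jumps has all exponential moments. We have
$$\Psi(3)=\int_0^1(3u^2+u^3)\,\bn(\dd u)-\int_1^\infty(1+3u)\,\bn(\dd u)=\tfrac{20}{3}c-\tfrac{20}{3}c=0.$$
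Subtracting $\Psi(3)$ from $\Psi(3-\lambda)$, we get
\begin{align*}
\Psi(3-\lambda)={}&\int_0^1\Big((1+u)^{-\lambda}-1+\frac{\lambda u}{1+u}\Big)(1+u)^3\,\bn(\dd u)\\
&+\lambda\Big(\int_1^\infty u\,\bn(\dd u)-\int_0^1(2u^2+u^3)\,\bn(\dd u)\Big).
\end{align*}
The last bracket equals $c(2-4-\frac23)=-\frac83c$. The substitution $y=-\log(1+u)$ turns $(1+u)^3\bn(\dd u)$ on $(0,1)$ into $c\,e^{-3y/2}(1-e^y)^{-5/2}\dd y$ on $(-\log2,0)$, which is $\Pi$. Hence $\Psi(3-\lambda)=\psi(\lambda)$. The weight $e^{3\eta(v)}\one_{\Omega_v}$ factorizes over the intervals of any subdivision of $[0,v]$. So the increments over these intervals have the same joint Laplace transform on both sides, and the first assertion follows.

The same substitution, followed by $u\mapsto1/u$, gives $J=c\int_0^1\sqrt{1+u}\,\dd u=\int_1^\infty\sqrt{1+u}\,\bn(\dd u)$. By concavity of the square root,
\[
\psi(5/2)+J=\Psi(1/2)+J=\int\Big(\sqrt{1+u}-1-\frac u2\Big)\bn(\dd u)<0.\qedhere
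\]
\end{proof}

In particular $\psi(5/2)<0$, so that $\xi$ has negative mean. It follows that $H<\infty$ and $X_{H-}=0$ a.s.

\section{Boundary sizes at all levels}\label{sec:size}

We begin under $\N_0$, with the components that contain the root. For $t,\ve>0$, set
$$A(t,\ve)=\vol(\{a\in\rr_t:V_a<-t+\ve\}),\qquad A'(t,\ve)=\vol(\{a\in\ee_t:V_a<-t+\ve\}).$$

\begin{lemma}\label{L2}
For all $t,\ve>0$, we have $\N_0\big((\ve^{-2}A(t,\ve)-Z_t)^2\big)\leq4\ve^2$.
\end{lemma}

\begin{proof}
Let $K>\ve$, and apply \eqref{second} with $D=(-t,K)$, $f=\ve^{-2}\one_{(-t,-t+\ve)}$ and $g=-\one_{\{-t\}}$. On $\{\max V<K\}$, we have $\Phi=\ve^{-2}A(t,\ve)-Z_t$. Translate $D$ to $(0,\ell)$, where $\ell=K+t$. Then
$$G_D(x,y)=2(x\wedge y)\Big(1-\frac{x\vee y}{\ell}\Big)\leq2y,\qquad
u(x)=\ve^{-2}\int_0^\ve G_D(x,y)\,\dd y-\Big(1-\frac x\ell\Big).$$
The two terms of $u(x)$ lie in $[0,1]$, and they are equal when $x\geq\ve$. So $\N_0(\Phi^2)\leq4\int_0^\ve2y\,\dd y=4\ve^2$. Now let $K\to\infty$.
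\end{proof}

\begin{proposition}\label{root-size}
{\rm(i)} For every $z>0$, we have $\ve^{-2}\vol(\{0<V<\ve\})\to z$ as $\ve\to0$, $\N^{*,z}_0$ a.s.

\noindent{\rm(ii)} $\N_0$ a.e., we have $|\partial\rr_t|=Z_{t-}$ for every $t>0$, and $|\partial\ee_t|=\Delta Z_t$ for every jump time $t$ of $Z$.
\end{proposition}

\begin{proof}
Fix an integer $k\geq2$. Let $e_n$ be the maximum of $|(j2^{-n})^{-2}A(t,j2^{-n})-Z_t|$ over all $t\in2^{-n}\mathbb Z\cap(0,k]$ and $j\in\{1,\ldots,2k+1\}$. There are $O(2^n)$ such pairs, and Lemma \ref{L2} bounds each second moment by $O(4^{-n})$. Hence $\sum_n\N_0(e_n^2)<\infty$ and $e_n\to0$ a.e. We argue on the set where this holds for every $k$.

Let $t\in(0,k)$ and let $\ve$ be small. Choose $\delta=2^{-n}$ with $k\leq\ve/\delta<2k$, and set $j=\lfloor\ve/\delta\rfloor$. Let $t'<t<t''$ be the multiples of $\delta$ closest to $t$ on either side. Then $\rr_{t'}\subset\rr_t$, and $\rr_t$ and $\ee_t$ are disjoint subsets of $\rr_{t''}$. Therefore
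$$A(t',(j-1)\delta)\leq A(t,\ve),\qquad A(t,\ve)+A'(t,\ve)\leq A(t'',(j+2)\delta).$$
The leftmost term is at least $(j-1)^2\delta^2(Z_{t'}-e_n)$, and the rightmost term is at most $(j+2)^2\delta^2(Z_{t''}+e_n)$. Also $(j-1)\delta/\ve\geq\frac{k-1}{k+1}$ and $(j+2)\delta/\ve\leq\frac{k+2}{k}$. Let $\ve\to0$ and then $k\to\infty$. We obtain, for all $t>0$ simultaneously,
\begin{equation}\label{squeeze}
\liminf_{\ve\to0}\frac{A(t,\ve)}{\ve^2}\geq Z_{t-},\qquad
\limsup_{\ve\to0}\frac{A(t,\ve)+A'(t,\ve)}{\ve^2}\leq Z_t.
\end{equation}
This proves (ii) at continuity times of $Z$. Almost every $h$ is a continuity time, so (C) and \eqref{dict}, with $r=0$, show that the limit in (i) exists $\N^*_0$ a.e. By (B), assertion (i) then holds for almost every $z$, and by scaling it holds for every $z$.

Finally, (i) and (D) give $\ve^{-2}A'(t,\ve)\to\Delta Z_t$ at each of the countably many jump times. Inserting this in \eqref{squeeze} yields $\ve^{-2}A(t,\ve)\to Z_{t-}$ at these times too.
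\end{proof}

Let $\cc$ be a component at level $r\geq0$. For $0\leq s\leq r$, we denote by $\cc_s$ the component at level $s$ which contains $\cc$. Two distinct components $\cc,\cc'$ at level $r>0$ are called \emph{siblings} if $\cc_s=\cc'_s$ for all $s<r$.

\begin{proposition}\label{regular}
Let $z>0$. $\N^{*,z}_0$ a.s., the set $\{V>0\}$ is connected and has boundary size $z$, and every component $\cc$ at every level $r\geq0$ has the following properties.
\begin{enumerate}
\item[\rm(i)] The function $y(s)=|\partial\cc_s|$ is well defined and c\`adl\`ag on $[0,r]$, with values in a compact subset of $(0,\infty)$.
\item[\rm(ii)] Let $s\in(0,r]$. If $y(s-)=y(s)$, then $\cc_s$ has no sibling. Otherwise it has exactly one sibling, whose boundary size is $y(s-)-y(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Argue first under $\N_0$, and let $0\leq r<h$ with $Z_h>0$. By Proposition \ref{root-size}, $|\partial\rr_{h-s}|=Z_{(h-s)-}$. This is a c\`adl\`ag function of $s\in[0,r]$, with left limits $Z_{h-s}$. It is bounded away from $0$ and $\infty$ by \eqref{Lamp}, since $Z$ has not been absorbed by time $h$.

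Next, let $0<t<h$. A component at level $-t$ other than $\rr_t$ is contained in $\rr_{t'}$ for all $t'>t$ if and only if $\un V=-t$ on it, that is, if and only if it is contained in $\ee_t$. By (D), there is no such component when $\Delta Z_t=0$. Otherwise $\ee_t$ is the only one, and its boundary size is $\Delta Z_t$.

We transfer these facts by (C) and \eqref{dict}. We find that, $\N^*_0$ a.e., the set $\{V>0\}$ is connected and, for $\vol$-almost every $a$, properties (i) and (ii) hold for all components containing $a$. Every component has positive volume, so this covers all components. These properties are invariant under scaling, and so they hold under each $\N^{*,z}_0$. The boundary size of $\{V>0\}$ is given by Proposition \ref{root-size}(i).
\end{proof}

\section{A many-to-one formula}\label{sec:many}

A \emph{marked path} is a positive c\`adl\`ag function $y$, defined on an interval starting at $0$, with a snake trajectory attached to each jump time. The \emph{standard marking} of $y$ attaches independent trajectories with laws $\N^{*,|\Delta y(s)|}_0$ to the jump times $s$. If $F\geq0$ is a measurable function of a marked path, $\ov F(y)$ denotes its mean under the standard marking of $y$.

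The \emph{history} $\bh(\cc)$ of a component $\cc$ at level $r$ is the path $(|\partial\cc_s|)_{0\leq s\leq r}$, marked at each jump time $s$ by the trajectory of the sibling of $\cc_s$ seen from a point of $\cc_s$. By Section \ref{sec:snake}, the choice of this point is irrelevant. In particular, the restriction of $\bh(\cc)$ to $[0,s]$ is $\bh(\cc_s)$. The definition does not involve the root of $\t$.

\begin{proposition}\label{many}
For every measurable function $F\geq0$ on marked paths,
$$\N^*_0\Big(\int_0^\infty\dd r\sum_{\cc\text{ at level }r}F(\bh(\cc))\Big)
=\int\bn(\dd z)\int_0^\infty\dd v\;\E\Big[e^{3\eta(v)}\,\big(ze^{-\eta(v)}\big)^{1/2}\,\ov F\big(\Lambda_v(\log z-\eta)\big)\Big].$$
\end{proposition}

\begin{proof}
Let $I$ denote the left-hand side.

\smallskip\noindent\emph{First step.} Write $\cc_r(a)$ for the component of $a$ at level $r$. Then
$$\sum_{\cc\text{ at level }r}F(\bh(\cc))=\int\vol(\dd a)\,\one_{\{V_a>r\}}\,\frac{F(\bh(\cc_r(a)))}{\vol(\cc_r(a))}.$$
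We apply (C), \eqref{dict} and Proposition \ref{root-size}, and we set $h=t+r$. This gives
$$I=2\int_0^\infty\dd t\int_0^\infty\dd r\;\N_0\Big(\frac{Z_{t+r}\,F(\bh_{t,r})}{\vol(\rr_t)}\Big).$$
Here $\bh_{t,r}$ is the path $(Z_{(t+r-s)-})_{0\leq s\leq r}$, marked at each jump time $s$ by the trajectory of $\ee_{t+r-s}$ seen from $\rho$.

By \eqref{vol-sum}, $\vol(\rr_t)$ depends only on the excursions $\ee_s$ with $s<t$, while the marks of $\bh_{t,r}$ involve only those with $s\geq t$. By (D), these two families are independent given $Z$. Moreover, the conditional mean of $1/\vol(\rr_t)$ is a function of $(Z_s)_{s\leq t}$, and the marking of $\bh_{t,r}$ is standard. The Markov property of $Z$ at time $t$ now gives
\begin{equation}\label{step1}
I=\int\mu(\dd x)\,\mathbf E_x\Big[\int_0^\infty\dd r\;Z_r\,\ov F\big((Z_{(r-s)-})_{0\leq s\leq r}\big)\Big],
\end{equation}
where $Z_{0-}=x$, and $\mu$ is the measure on $(0,\infty)$ defined by
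$$\int f\,\dd\mu=2\int_0^\infty\dd t\;\N_0\Big(\frac{f(Z_t)\,\one_{\{Z_t>0\}}}{\vol(\rr_t)}\Big).$$

\smallskip\noindent\emph{Second step.} To identify $\mu$, apply (C) again, with $G=f(|\partial\mathcal O|)/\vol(\mathcal O)$, where $\mathcal O=\{V>\min V\}$. On the left-hand side of (C), we have $\vol(\mathcal O)=\sigma$, and so this side equals $\int f\,\dd\bn$. The right-hand side equals $\int xf(x)\,\mu(\dd x)$, because $Z_{h-}=Z_h$ for almost every $h$. Hence
$$\mu(\dd x)=c\,x^{-7/2}\,\dd x.$$

\smallskip\noindent\emph{Third step.} Insert \eqref{Lamp} in \eqref{step1}, and change variables from $r$ to the time $v$ of $\eta$. If we set $z=xe^{\eta(v)}$, then $Z_r=z$ and $\dd r=z^{1/2}\dd v$. The reversed path in \eqref{step1} is $\Lambda_v(\log z-\check\eta)$, where
$$\check\eta(s)=\eta(v)-\eta((v-s)-),\qquad0\leq s\leq v,$$
and $\eta(0-)=0$. For fixed $v$ and $\eta$, change variables from $x$ to $z$. We have
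$$z^{3/2}\,\mu(\dd x)=e^{5\eta(v)/2}\,z^{1/2}\,\bn(\dd z).$$
Since $\check\eta(v)=\eta(v)$, Fubini's theorem yields
$$I=\int\bn(\dd z)\int_0^\infty\dd v\;\E\Big[e^{5\check\eta(v)/2}\,z^{1/2}\,\ov F\big(\Lambda_v(\log z-\check\eta)\big)\Big].$$
By the duality lemma \cite[Lemma II.2]{Ber}, $\check\eta$ has the same law as $\eta|_{[0,v]}$. This completes the proof.
\end{proof}

\section{The locally largest evolution}\label{sec:largest}

Consider a trajectory with the properties listed in Proposition \ref{regular}. Let $\cc$ be a component at level $r$, and let $y(s)=|\partial\cc_s|$. We call $s\in(0,r]$ a \emph{turn} of $\cc$ if $y(s)\leq y(s-)/2$. By Proposition \ref{regular}(i), each component has finitely many turns. We say that $\cc$ is \emph{locally largest} if it has none.

There is at most one locally largest component at each level. Indeed, let $\cc\neq\cc'$ be components at level $r$, and let $s$ be the minimal label on a segment joining them. Then $s\leq r$, and $s>0$ because $\{V>0\}$ is connected. The components $\cc_s$ and $\cc'_s$ are siblings, so their boundary sizes add up to the common left limit $y(s-)$. Thus $s$ is a turn of $\cc$ or of $\cc'$.

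If $\cc$ is locally largest, then so is each $\cc_s$. Let $H^\bullet$ be the supremum of the levels which have a locally largest component, and let $\LL_r$ be this component for $r<H^\bullet$. The histories $\bh(\LL_r)$ are the restrictions of a single marked path $\bh^\bullet$, defined on $[0,H^\bullet)$. We call it the locally largest evolution.

\begin{proposition}\label{law}
For every $z>0$, the law of $\bh^\bullet$ under $\N^{*,z}_0$ is the law of $(X_t)_{0\leq t<H}$, started from $z$ and equipped with the standard marking.
\end{proposition}

\begin{proof}
Apply Proposition \ref{many} to $F$ multiplied by the indicator that the path has no turn. On the right-hand side, this indicator is $\one_{\Omega_v}$. Lemma \ref{tilt} and the relation $X=\Lambda(\log z+\xi)$ then give
\begin{align*}
\N^*_0\Big(\int_0^{H^\bullet}\dd r\,F(\bh^\bullet|_{[0,r]})\Big)
&=\int\bn(\dd z)\int_0^\infty\dd v\;\E\Big[\big(ze^{\xi(v)}\big)^{1/2}\,\ov F\big(\Lambda_v(\log z+\xi)\big)\Big]\\
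&=\int\bn(\dd z)\,\E_z\Big[\int_0^H\dd r\,\ov F(X|_{[0,r]})\Big],
\end{align*}
where $X$ starts from $z$ under $\E_z$.

Fix $r_0\geq0$. Take for $F$ a function $F_0\geq0$ of the restriction to $[0,r_0]$, multiplied by $\ve^{-1}$ times the indicator that the duration lies in $(r_0,r_0+\ve)$. As $\ve\downarrow0$, monotone convergence gives
$$\N^*_0\big(F_0(\bh^\bullet|_{[0,r_0]})\,\one_{\{H^\bullet>r_0\}}\big)
=\int\bn(\dd z)\,\E_z\big[\ov{F_0}(X|_{[0,r_0]})\,\one_{\{H>r_0\}}\big].$$
Restrict both sides to initial values in $[1,2]$, so that the measures are finite. The case $r_0=0$ shows that $H^\bullet>0$ a.e. The identities for all $r_0\geq0$ then determine the law of the whole marked path, by a monotone class argument. So the two laws in the statement agree after integration over $z\in[1,2]$ against $\bn$.

Both families of laws are compatible with the scaling which multiplies values by $\lambda$, multiplies times by $\lambda^{1/2}$ and applies $\theta_\lambda$ to the marks. Rescaling each path so that it starts from $1$, we get the result for $z=1$, and hence for every $z$.
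\end{proof}

For each jump time $s<H^\bullet$ of $\bh^\bullet$, let $\LL'_s$ be the sibling of $\LL_s$.

\begin{lemma}\label{turns}
The following holds $\N^{*,z}_0$ a.s., for every component $\cc$ at every level $r\geq0$. If $\cc$ has no turn, then $r<H^\bullet$ and $\cc=\LL_r$. Moreover, $s\in(0,r]$ is the first turn of $\cc$ if and only if $s$ is a jump time of $\bh^\bullet$ and $\cc_s=\LL'_s$.
\end{lemma}

\begin{proof}
By Proposition \ref{law}, $H^\bullet>0$ and $|\partial\LL_t|\to0$ as $t\uparrow H^\bullet$. Let $s\in(0,r]$, and suppose that $\cc$ has no turn in $(0,s)$. Then $s\leq H^\bullet$, and $\cc_t=\LL_t$ for all $t<s$. Since $|\partial\cc_t|$ is bounded away from $0$, we must have $s<H^\bullet$.

Taking $s=r$ proves the first assertion, the case $r=0$ being trivial. If $s$ is the first turn of $\cc$, then $\cc_s\neq\LL_s$, and so these two components are siblings. Conversely, suppose that $\cc_s=\LL'_s$. Then $\cc$ has no turn before $s$, and $s$ is a turn because $\LL_s$ takes more than half of the total boundary size.
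\end{proof}

\section{The growth-fragmentation process}\label{sec:gf}

Let us spell out the particle system started from one particle of mass $z$. Particles are indexed by the finite words $u$ of positive integers. The process $X^\varnothing$ is a copy of $X$ started from $z$, and its birth time is $b_\varnothing=0$. Let $x_{ui}$ be the size of the $i$-th largest jump of $X^u$, ties being broken chronologically, and let $t_{ui}$ be the time of this jump. Set $b_{ui}=b_u+t_{ui}$. Given all generations up to $k$, the processes $X^{ui}$ with $|u|=k$ are independent copies of $X$ started from the points $x_{ui}$. If $H_u$ is the absorption time of $X^u$, the masses present at time $r$ are
\begin{equation}\label{masses}
X^u_{r-b_u},\qquad\hbox{for all $u$ such that }b_u\leq r<b_u+H_u.
\end{equation}
The next lemma shows that these masses can be ranked at all times simultaneously.

\begin{lemma}\label{rank}
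There is a constant $C$ such that, for all $z,\delta>0$, the mean number of words $u$ with $\sup X^u>\delta$ is at most $C(z/\delta)^{5/2}$.
\end{lemma}

\begin{proof}
By the compensation formula for $\xi$,
$$\E_z\Big[\sum_t|\Delta X_t|^{5/2}\Big]=z^{5/2}J\int_0^\infty e^{v\psi(5/2)}\,\dd v=\gamma\,z^{5/2},$$
where $\gamma=J/|\psi(5/2)|<1$ by Lemma \ref{tilt}. Summing over generations, we see that $\sum_u(X^u_0)^{5/2}$ has mean $z^{5/2}/(1-\gamma)$. Since $e^{5\xi/2}$ is a supermartingale, a particle with initial mass $x$ exceeds $\delta$ with probability at most $(x/\delta)^{5/2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The existence of boundary sizes is part of Proposition \ref{regular}. Set $\omega^\varnothing=\omega$. Recursively, let $X^u$ be the path of the locally largest evolution of $\omega^u$, and let $\omega^{ui}$ be the mark of its $i$-th largest jump. We use Proposition \ref{law} and induction on $k$. Given the paths of generations at most $k$, the trajectories $\omega^{ui}$ with $|u|=k$ are independent, with laws $\N^{*,x_{ui}}_0$. So $(X^u)$ is the particle system described above, and a.s.\ Proposition \ref{regular} and Lemma \ref{turns} apply to every $\omega^u$.

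By construction, the set of points with positive label in $\omega^u$ is identified with a component of $\omega$ at level $b_u$. This identification preserves volume and shifts labels by $b_u$. Therefore, if $b_u\leq r<b_u+H_u$, the set $\LL_{r-b_u}(\omega^u)$ is a component of $\omega$ at level $r$, with boundary size $X^u_{r-b_u}$.

It remains to check that each component $\cc$ at level $r$ arises from exactly one word $u$. We use induction on the number of turns of $\cc$, together with Lemma \ref{turns}. If $\cc$ has no turn, it equals $\LL_r$ and lies in no $\LL'_s$ with $s\leq r$. So it arises from $\varnothing$ and from no other word. Otherwise, $\cc$ does not arise from $\varnothing$, and it lies in $\LL'_s$ for exactly one $s\leq r$, namely its first turn. This determines the first letter $i$ of $u$, through $t_i=s$. As a component of $\omega^i$ at level $r-s$, the set $\cc$ has one turn fewer, and the induction hypothesis applies.

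So, for all $r$ simultaneously, the boundary sizes at level $r$ are the masses \eqref{masses}. They can be ranked by Lemma \ref{rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Each component at a level $r\geq0$ belongs to exactly one of the trajectories $\omega_i$ in (E). By (E) and Theorem \ref{main2}, all boundary sizes exist in $(0,\infty)$, and $\mathbf X(0)=(z_1,z_2,\ldots)$. Given this sequence, the boundary sizes are the masses in independent particle systems started from $z_1,z_2,\ldots$

Only the ranking remains to be justified. By scaling, the volumes of the components at level $0$ are $z_i^2\nu_i$, where the variables $\nu_i$ are positive and, given $\mathbf X(0)$, independent and identically distributed. These volumes have a finite sum, which forces $\sum_iz_i^2<\infty$. Thus $\sum_iz_i^{5/2}<\infty$. By Lemma \ref{rank}, for each $\delta>0$, only finitely many particles ever exceed $\delta$.
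\end{proof}

\end{document}
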